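\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribed digit frequencies in non-integer bases]{A short proof of Baker's theorem on digit frequencies in non-integer bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baker proved that if $\beta>1$ and $\beta^{n+1}<\beta^n+1$, then every $x\in(0,\frac{M}{\beta-1})$ has a $\beta$-expansion over $\{0,\ldots,M\}$ with any prescribed digit frequencies not exceeding $\frac{n}{n+1}$. In this paper we give a short and self-contained proof, in which the expansion is built by repeatedly using the two digits that are furthest behind their targets. With one further lemma, the same argument gives the conclusion on a strictly larger interval of bases for every $n$.
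\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $M$ and a base $\beta\in(1,M+1]$. A \emph{$\beta$-expansion} of a real number $x$ is a sequence $(c_i)$ of digits from $\{0,\ldots,M\}$ for which
$$x=\sum_{i=1}^{\infty}\frac{c_i}{\beta^i}.$$
The numbers that have one form the interval $I_{\beta,M}:=[0,\frac{M}{\beta-1}]$. The study of these expansions goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}.

When $\beta<M+1$ a point usually has many expansions, and one can try to use this freedom to prescribe how often each digit occurs. For $M=1$, Baker and Kong \cite{BakKong}, extending \cite{BakD}, showed that every interior point of $I_{\beta,1}$ has an expansion in which both digits have frequency $1/2$, provided $\beta\leq\beta_T$. Here $\beta_T\approx1.80194$ is the largest root of $t^3-t^2-2t+1$. By a result of Jordan, Shmerkin and Solomyak \cite{JSS}, this fails for $\beta\in(\beta_T,2]$. Results for almost every point were obtained by Li \cite{Li}, and the frequencies of greedy expansions were described by Boyland, de Carvalho and Hall \cite{BCH}. Our subject is the main theorem of \cite{Bak}, which treats every interior point, every alphabet, and frequencies far from uniform.

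\subsection{Statement of results}
We say that $(c_i)$ has \emph{frequency vector} $\mathbf{p}=(p_0,\ldots,p_M)$ if
$$\lim_{N\to\infty}\frac{\#\{1\leq i\leq N:c_i=k\}}{N}=p_k\qquad\text{for }0\leq k\leq M.$$
As in \cite{Bak}, we write $\Delta_{M,\beta}(x)$ for the set of frequency vectors of $\beta$-expansions of $x$, and for a positive integer $n$ we put
$$\Delta_{M,\frac{1}{n+1}}:=\Big\{\mathbf{p}\in\mathbb{R}^{M+1}:0\leq p_k\leq\frac{n}{n+1}\text{ for all }k,\ \sum_{k=0}^Mp_k=1\Big\}.$$
Let $\beta_n\in(1,2)$ be the solution of $t^n(t-1)=1$.

\begin{theorem}[{Baker \cite[Theorem 1.2]{Bak}}]\label{main}
Let $M,n\in\mathbb{N}$, $\beta\in(1,\beta_n)$ and $x\in(0,\frac{M}{\beta-1})$. Then
$$\Delta_{M,\frac{1}{n+1}}\subseteq\Delta_{M,\beta}(x).$$
\end{theorem}

The only earlier proof that we know of is the one in \cite{Bak}. We keep its outline: the expansion consists of ever longer blocks, each using two digits, joined by words of bounded length. In \cite{Bak} the joining words come from a case analysis and a family of intervals bounded by periodic points (Lemmas 2.3--2.7 there). An algorithm that tracks changes of sign then produces blocks whose digit counts are controlled from above and below (Proposition 3.1). Finally, the blocks are combined according to a convex decomposition of $\mathbf{p}$ (Proposition 3.2).

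Our main observation is that a one-sided bound on the digit counts is enough, if each block uses the two digits that are currently furthest behind their targets. Such a bound is supplied by a single map of an interval. This interval has length at least $1$, which makes it easy to reach. No case analysis over pairs of digits, tracking of signs, or decomposition of $\mathbf{p}$ is needed.

Two classical ideas enter the proof. The map is one of the transformations between the greedy and the lazy map studied by Dajani and Kraaikamp \cite{DK}, whose attractors are intervals of length $1$. Such maps were applied to almost sure digit frequencies in \cite{Li}. The inner product estimate that justifies our choice of digits is the idea behind Blackwell's approachability theorem \cite{Bla}. We prove everything that we use.

The method also shows that $\beta_n$ is never the best constant. The function
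$$g_n(t):=\Big(1-\frac1t\Big)(t^{n+1}-1)$$
is strictly increasing for $t\geq1$, and $g_n(\beta_n)=1/\beta_n<1<g_n(2)$. Hence there is a unique $\gamma_n\in(\beta_n,2)$ with $g_n(\gamma_n)=1$. For example, $\beta_1\approx1.618$ and $\gamma_1=\beta_T$, while $\beta_2\approx1.466$ and $\gamma_2\approx1.559$.

\begin{theorem}\label{larger}
Theorem \ref{main} remains true for all $\beta\in(1,\gamma_n)$.
\end{theorem}

Taking $n=1$ gives the following statement.

\begin{corollary}\label{normal}
If $M\in\mathbb{N}$ and $\beta\in(1,\beta_T)$, then each $x\in(0,\frac{M}{\beta-1})$ has a $\beta$-expansion in which all digits have frequency $\frac{1}{M+1}$.
\end{corollary}

This was shown for $\beta<\frac{1+\sqrt5}{2}$ in \cite[Corollary 1.3]{Bak}. For $M=1$ it recovers the theorem of Baker and Kong, except at the endpoint $\beta=\beta_T$, without their analysis of unique expansions and Thue--Morse intervals. By \cite{JSS}, the constant $\gamma_n$ cannot be increased when $M=n=1$. We do not claim that it is optimal in other cases.

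Section \ref{prelim} contains two lemmas, from which Theorem \ref{main} is deduced in Section \ref{proofmain}. Section \ref{prooflarger} proves Theorem \ref{larger} and is not needed for Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

For a digit $k$ let $T_k(y):=\beta y-k$. For a word $w=c_1\cdots c_N$ let $T_w:=T_{c_N}\circ\cdots\circ T_{c_1}$, the empty word giving the identity. We write $|w|$ for the length of $w$ and $|w|_k$ for the number of occurrences of $k$ in $w$. By induction on $N$,
\begin{equation}\label{remainder}
x=\sum_{i=1}^N\frac{c_i}{\beta^i}+\frac{T_{c_1\cdots c_N}(x)}{\beta^N}.
\end{equation}
So $(c_i)$ is a $\beta$-expansion of $x$ as soon as $T_{c_1\cdots c_N}(x)\in I_{\beta,M}$ for infinitely many $N$.

The first lemma provides the joining words.

\begin{lemma}\label{join}
For each $\delta>0$ there is an $L\in\mathbb{N}$ with the following property. If $y\in[\delta,\frac{M}{\beta-1}-\delta]$ and $W\subseteq I_{\beta,M}$ is a closed interval of length at least $1$, then $T_\eta(y)\in W$ for some word $\eta$ with $|\eta|\leq L$.
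\end{lemma}

\begin{proof}
Choose $L$ with $\beta^L\delta\geq\frac{M}{\beta-1}$. If $y\in W$, take the empty word. Otherwise we may assume that $y<z:=\min W$, because the reflection $y\mapsto\frac{M}{\beta-1}-y$ conjugates $T_k$ to $T_{M-k}$. Let $l\geq1$ be minimal with $\beta^ly\geq z$. Then $l\leq L$ and
$$0\leq\beta^ly-z<(\beta-1)z\leq M.$$
Thus $k:=\lfloor\beta^ly-z\rfloor$ is a digit, and $\eta:=0^{l-1}k$ gives $T_\eta(y)=\beta^ly-k\in[z,z+1)\subseteq W$.
\end{proof}

The second lemma provides the blocks. It adapts the familiar fact that, for $\beta<\beta_n$, each $1$ in the greedy expansion of a point of $[0,1)$ is followed by $n$ zeros (see \cite{Parry}). We move the interval slightly to keep it away from the fixed point $0$.

\begin{lemma}\label{block}
Let $\beta\in(1,\beta_n)$ and let $a,b$ be distinct digits, in either order. There is a closed interval $W_{a,b}\subseteq(0,\frac{M}{\beta-1})$ of length at least $1$ such that, for all $y\in W_{a,b}$ and $j\in\mathbb{N}$, some word $w\in\{a,b\}^{(n+1)j}$ satisfies
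$$T_w(y)\in W_{a,b}\qquad\text{and}\qquad|w|_a\geq nj.$$
\end{lemma}

\begin{proof}
As $\beta-1<\beta^{-n}$, we can choose $\epsilon>0$ with $\theta:=\beta(1+\epsilon)-1\leq\beta^{-n}$. Put
$$\phi(u):=\frac{a}{\beta-1}+(b-a)u,\qquad W_{a,b}:=\phi([\epsilon,1+\epsilon]).$$
This interval has length $|b-a|\geq1$. Since $(\beta-1)(1+\epsilon)=\theta-\epsilon<1$, it lies strictly between $\phi(0)=\frac{a}{\beta-1}$ and $\phi(\frac{1}{\beta-1})=\frac{b}{\beta-1}$. Moreover,
$$T_a(\phi(u))=\phi(\beta u)\qquad\text{and}\qquad T_b(\phi(u))=\phi(\beta u-1).$$
Starting from $u=\phi^{-1}(y)$, generate $w$ by applying the following rule $(n+1)j$ times:
\begin{equation}\label{rule}
\begin{cases}
\text{write $a$ and replace $u$ by $\beta u$}&\text{if }\beta u\leq1+\epsilon,\\
\text{write $b$ and replace $u$ by $\beta u-1$}&\text{if }\beta u>1+\epsilon.
\end{cases}
\end{equation}
The new point lies in $[\epsilon,1+\epsilon]$ in the first case and in $(\epsilon,\theta]\subseteq[\epsilon,1+\epsilon]$ in the second. Hence $T_w(y)\in W_{a,b}$.

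Just after a $b$ is written we have $\beta^nu\leq\beta^n\theta\leq1$, so none of the next $n$ digits is a $b$. Any $n+1$ consecutive digits of $w$ therefore include at most one $b$, and $|w|_a\geq nj$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\mathbf{p}\in\Delta_{M,\frac{1}{n+1}}$. Choose $\delta>0$ so that $K:=[\delta,\frac{M}{\beta-1}-\delta]$ contains $x$ and the finitely many intervals $W_{a,b}$, and take $L$ from Lemma \ref{join}. Define the \emph{deficit} of a word $w$ to be the vector
$$D(w):=\big(p_k|w|-|w|_k\big)_{k=0}^M.$$
It is additive under concatenation, its coordinates sum to zero, and its Euclidean norm is at most $\sqrt{M+1}\,|w|$. We need an expansion $(c_i)$ of $x$ with $\|D(c_1\cdots c_N)\|=o(N)$.

\medskip
\noindent\textbf{Construction.} We build $(c_i)=\eta^1w^1\eta^2w^2\cdots$ in steps, starting from $x_0:=x$. At step $j\geq1$ we have a point $x_{j-1}\in K$ and the vector $\mathbf{d}:=D(w^1\cdots w^{j-1})$, which is zero when $j=1$. Choose distinct digits $a,b$ with
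\begin{equation}\label{choice}
d_a\geq d_b\geq d_k\qquad\text{for all }k\notin\{a,b\},
\end{equation}
so that $d_a$ is the largest coordinate of $\mathbf{d}$ and $d_b$ is the second largest. Lemma \ref{join} gives a word $\eta^j$ of length at most $L$ with $T_{\eta^j}(x_{j-1})\in W_{a,b}$. Lemma \ref{block} then gives $w^j\in\{a,b\}^{(n+1)j}$ with
$$|w^j|_a\geq nj\qquad\text{and}\qquad x_j:=T_{\eta^jw^j}(x_{j-1})\in W_{a,b}\subseteq K.$$
Since every $x_j$ lies in $K$, the sequence $(c_i)$ is a $\beta$-expansion of $x$ by \eqref{remainder}.

\medskip
\noindent\textbf{Frequencies.} Consider step $j$ and put $\mathbf{v}:=D(w^j)$. We have $v_a\leq0$ because $p_a\leq\frac{n}{n+1}$. For $k\notin\{a,b\}$ we have $v_k\geq0$ because $k$ does not occur in $w^j$. Using $\sum_kv_k=0$ and \eqref{choice}, we obtain
\begin{equation}\label{inner}
\langle\mathbf{d},\mathbf{v}\rangle=(d_a-d_b)v_a+\sum_{k\notin\{a,b\}}(d_k-d_b)v_k\leq0.
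\end{equation}
Hence $\|\mathbf{d}+\mathbf{v}\|^2\leq\|\mathbf{d}\|^2+\|\mathbf{v}\|^2$, and so
\begin{equation}\label{growth}
\|D(w^1\cdots w^j)\|^2\leq\|D(w^1\cdots w^{j-1})\|^2+\mathcal{O}(j^2).
\end{equation}
Here and below the implied constants are independent of $j$ and $N$. Summing \eqref{growth} gives $\|D(w^1\cdots w^j)\|=\mathcal{O}(j^{3/2})$.

Given $N\geq1$, let $j$ be the number of steps completed within $c_1\cdots c_N$. Then $N\geq\sum_{i=1}^j(n+1)i\geq j^2$. At most $(L+n+1)(j+1)$ of the first $N$ digits lie outside $w^1,\ldots,w^j$. Therefore
$$\|D(c_1\cdots c_N)\|\leq\|D(w^1\cdots w^j)\|+\mathcal{O}(j+1)=\mathcal{O}(N^{3/4}),$$
and $(c_i)$ has frequency vector $\mathbf{p}$.
\end{proof}

\section{Proof of Theorem \ref{larger}}\label{prooflarger}

Once $\beta\geq\beta_n$, rule \eqref{rule} may separate two $b$'s by fewer than $n$ $a$'s. We show that for $\beta<\gamma_n$ these losses do not accumulate. This reflects the known fact that the largest frequency of the digit $1$ in greedy expansions stays at each of its rational values for a whole interval of bases (see \cite[Section 1.3]{BCH}).

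\begin{lemma}\label{block2}
Let $\beta\in(1,\gamma_n)$. There is a constant $C=C(\beta,n)\geq0$ such that the conclusion of Lemma \ref{block} holds with $|w|_a\geq nj-C$ in place of $|w|_a\geq nj$.
\end{lemma}

\begin{proof}
Put $s:=1/(\beta^{n+1}-1)$. The inequality $g_n(\beta)<1$ says that $\beta-1<\beta s$. As also $\beta<2$, we can choose $\epsilon>0$ with
$$\theta:=\beta(1+\epsilon)-1\leq\min\{1,\beta s\}.$$
Define $W_{a,b}$ and $w$ as in the proof of Lemma \ref{block}. Apart from its last paragraph, that proof used only $\theta\leq1$, so it remains to estimate $|w|_a$.

For $u\in[\epsilon,1+\epsilon]$ let $h(u):=\lceil\log_\beta(u/s)\rceil$. When \eqref{rule} writes $a$, the value of $h$ rises by $1$. When it writes $b$, the value falls by at least $n$, for one of two reasons.
\begin{enumerate}
\item If $u\leq\beta^ns$, then $(\beta^{n+1}-1)u\leq\beta^n$, which rearranges to $\beta u-1\leq\beta^{-n}u$.
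\item If $u>\beta^ns$, then $h(u)\geq n+1$, while $\beta u-1\leq\theta\leq\beta s$ gives $h(\beta u-1)\leq1$.
\end{enumerate}
The total change in $h$ along $w$ is at least $-C$, where $C:=h(1+\epsilon)-h(\epsilon)$. Thus
$$-C\leq|w|_a-n|w|_b=(n+1)(|w|_a-nj),$$
which implies $|w|_a\geq nj-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{larger}]
Repeat the construction of Section \ref{proofmain} with Lemma \ref{block2} in place of Lemma \ref{block}. At step $j$ we now have $v_a\leq C$, so \eqref{inner} becomes $\langle\mathbf{d},\mathbf{v}\rangle\leq C(d_a-d_b)$. The right hand side is $\mathcal{O}(j^2)$, because $w^1\cdots w^{j-1}$ has length $\mathcal{O}(j^2)$. Hence \eqref{growth} still holds, and the rest of the proof is unchanged.
\end{proof}

\end{document}
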